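\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.88\textwidth}#1\end{minipage}}\end{center}}

\title{Constant-Factor Approximations for Grounding a Network\\ with Arbitrary Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grounding a vertex set $S$ in a network with Laplacian $L$ and demand matrix $B$ leaves the energy $f(S)=\Tr(B^TL_{-S}^{-1}B)$. This objective includes current flow group closeness, leader selection, the mean hitting time of a set, and best subset regression in a Gaussian free field. For nonnegative demands, we give a deterministic polynomial-time algorithm that finds at most $2k$ vertices whose objective is \emph{no worse} than that of the best $k$ vertices. Finding the smallest group that meets a target therefore has a $2$-approximation, where greedy selection gave a logarithmic ratio. For signed demands, where supermodularity fails, $4k$ vertices suffice. A second algorithm selects exactly $k$ vertices and approximates the optimum within an absolute constant, for arbitrary demands. None of these ratios depends on the graph, the weights or a condition number. Under the Small Set Expansion Hypothesis, no ratio below $2$ is possible for either problem with signed demands.
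\end{abstract}

\section{Introduction}

Many tasks on networks ask for a few vertices that serve all the others well. Li, Peng, Shan, Yi and Zhang~\cite{LPSYZ} measure the quality of a group $S$ by its current flow closeness $C(S)=n/\Tr(L_{-S}^{-1})$. The same trace is the error of a consensus system with leaders $S$~\cite{CBP}, and the total variance of a Gaussian free field observed on $S$~\cite{MS}. Replacing it by $\Tr(B^TL_{-S}^{-1}B)$ also captures hitting times and sparse regression.

There are two basic questions, both posed by Mahalanabis and \v{S}tefankovi\v{c}~\cite{MS} for the trace. How few vertices can reach a prescribed quality? How good can a group of $k$ vertices be? The usual tool for both is supermodularity. For the first question it gives the logarithmic ratio familiar from set cover. For the second it controls the decrease of the objective, but not the objective that remains. For signed $B$ it is not available at all.

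In this paper, we obtain constant ratios for both questions and for every $B$. Let $\OPT_k$ be the least objective of a group of $k$ vertices. The results allow any set of candidate vertices, and $L$ may be a connected Laplacian or any positive definite matrix with nonpositive off-diagonal entries. We give two deterministic polynomial-time algorithms:
\begin{enumerate}
\item An algorithm that finds $S$ with $f(S)\le\OPT_k$, where $|S|\le 2k$ if $B\ge0$ and $|S|\le4k$ in general (Theorem~\ref{thm:cover}). In particular, it finds $2k$ vertices whose current flow closeness is at least that of every group of $k$ vertices.
\item An algorithm that finds $S$ with $|S|=k$ and $f(S)=O(\OPT_k)$ (Theorem~\ref{thm:budget}). The constant is absolute but large.
\end{enumerate}
Section~\ref{sec:hard} gives a conditional lower bound of $2$ for both problems with signed demands.

The first algorithm adds a virtual network to $L$ and tunes its conductances. By Foster's theorem, the optimal group is imitated by virtual edges of total leverage $k$, whatever the current conductances are. We turn this into a guaranteed decrease of a nonconvex potential, and round by volume sampling with no loss. The second algorithm deletes vertices one at a time and makes local repairs. If the repairs ever fail, the current group must be far from the optimal one, and this makes the remaining deletions cheap.

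\subsection{Related Works}

For $B=I$, greedy selection reaches a target with at most $1+\ln(n^2w_{\max}/w_{\min})$ times the optimal number of vertices~\cite{MS}; see also~\cite{CBP}. Its guarantee on the decrease of the objective appears, with fast implementations, in~\cite{LPSYZ,XZ,FL}. Similar guarantees are known for hitting times~\cite{XXZZ} and for noise-corrupted leaders~\cite{LFJ,MP}.

A ratio of $e/(e-1)$ for the objective itself is stated in~\cite{MS}, but the greedy theorem invoked there bounds only the decrease. To see the difference, take $k=3$ and a three-leaf star with unit edges, with each leaf replaced by a very strongly connected cluster of $N$ vertices. Greedy selection starts at the center and ends with objective at least $N$, while the optimum is about $1/3$.

For $B=I$, volume sampling~\cite{GS} selects $m\ge k$ vertices with ratio $(m+1)/(m+1-k)$. Yalamanchili and Bhaskara~\cite{YB} use this reduction to column subset selection, and extend it to other norms. These ratios always exceed $1$, so they do not reach a prescribed target. They also compare with the best $k$-dimensional subspace, which gives no information when $B$ has a single column. We know of no earlier constant ratio for the first question, even for $B=I$, or for the second question with general demands, even for hitting times.

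When $B$ has one column, our problem is sparse regression with covariance $L^{-1}$. For general covariances it is hard even if the sparsity is relaxed by a large factor~\cite{FKT}. The usual guarantees depend on condition numbers or on special sparsity patterns~\cite{Nat,DK,AS}. For ordinary group closeness, the $k$-median local search of~\cite{Arya} gives a constant ratio~\cite{Ang}.

Several of our ingredients are borrowed. Penalties of the form $\log\det$, minimized by reweighted $\ell_1$ steps, come from sparse Bayesian learning~\cite{Tip,WN}; see also~\cite{CWB}. The rounding follows the polynomial calculations for volume sampling in~\cite{DR,GS}. Mixing backward elimination with forward steps goes back at least to~\cite{PNK}, and our matching argument is modeled on~\cite{Arya}. The new parts are the potential and its analysis in Sections~\ref{sec:frac} and~\ref{sec:reweight}, and the dichotomy in Section~\ref{sec:exchange}.

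\section{Preliminaries}

This section fixes notation and collects standard facts.

\subsection{Notations}

Matrices have rows indexed by a set $V$ of $n$ vertices. We write $A_{XY}$ for a submatrix and $A_{-S}$ for $A$ without the rows and columns in $S$. For $J\in\mathbb{R}^{n\times q}$, we write $J_X$ for the rows in $X$, and $J_v\in\mathbb{R}^q$ for row $v$. We say that $J$ is \emph{supported on} $S$ if its other rows vanish. The symbol $\ge$ is entrywise, and $\succeq$ is the semidefinite order. For $A\succ0$, the \emph{energy} of $J$ is
\[
\E_A(J)=\Tr(J^TA^{-1}J)=\max_{R}\ \bigl(2\Tr(R^TJ)-\Tr(R^TAR)\bigr).
\]
Inputs are rational, and ``polynomial'' refers to their bit length.

\subsection{Networks, Schur Complements, and Flows}

A \emph{Stieltjes matrix} is a positive definite symmetric matrix with nonpositive off-diagonal entries. It is \emph{SDDM} if its row sums are also nonnegative. An \emph{atom} is a vector $e_u$ or $e_u-e_v$. An SDDM matrix is a sum $\sum_a c_aaa^T$ over atoms, with $c_a\ge0$. We view it as a network in which $e_u-e_v$ is the edge $uv$, $e_u$ is an edge from $u$ to a ground vertex, and $c_a$ is the conductance.

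\begin{fact}\label{fact:M}
Both classes are closed under principal submatrices and Schur complements. If $A$ is Stieltjes with diagonal $D$, then $A^{-1}\ge D^{-1}$. If $A$ is SDDM, then $A\preceq2D$.
\end{fact}

For a Stieltjes matrix $L$, let $G_S$ be $L_{-S}^{-1}$ padded with zeros, and put
\[
\Pi_S=I-LG_S,\qquad Z_S=L-LG_SL,\qquad f(S)=\Tr(B^TG_SB).
\]
Block inversion gives the following.

\begin{fact}\label{fact:kron}
\begin{enumerate}
\item[(a)] $\Pi_S\ge0$ is the orthogonal projection, for the inner product $x^TL^{-1}x'$, onto the vectors supported on $S$. Thus $f(S)=\E_L(B-\Pi_SB)$ is the minimum of $\E_L(B-J)$ over all $J$ supported on $S$.
\item[(b)] $Z_S$ vanishes outside $S\times S$, where it equals the Schur complement $((L^{-1})_{SS})^{-1}$.
\item[(c)] Let $S\subseteq U$, $T=U\setminus S$ and $\Gamma=\Pi_UB$. Then $(G_S)_{TT}=((Z_U)_{TT})^{-1}$, $(G_SB)_T=(G_S)_{TT}\Gamma_T$, and
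\[
f(S)=f(U)+\Tr\bigl(\Gamma_T^T((Z_U)_{TT})^{-1}\Gamma_T\bigr).
\]
\end{enumerate}
\end{fact}

\begin{fact}[Thomson's principle]\label{fact:thomson}
For an SDDM matrix $A$, the quantity $\Tr(\Gamma_T^T(A_{TT})^{-1}\Gamma_T)$ is the least energy $\sum_a\|\phi_a\|^2/c_a$ of an $\mathbb{R}^q$-valued flow $\phi$ with net outflow $\Gamma_u$ at every $u\in T$. It is attained by the flow induced by the potentials $(A_{TT})^{-1}\Gamma_T$ on $T$ and zero elsewhere.
\end{fact}

\subsection{Sums of Bernoulli Variables}

\begin{fact}[Darroch's rule for the mode \cite{Dar}; see \cite{Pit}]\label{fact:darroch}
Let $X$ be a sum of independent Bernoulli variables, and let $m\ge1$ be an integer. If $\mathbb{E}X<m-1+\frac1{m+1}$, then $\Pr[X=m]\le\Pr[X=m-1]$.
\end{fact}

\section{Grounding a Group of Vertices}

\begin{definition}
An \emph{instance} consists of a matrix $L$ that is either Stieltjes or the Laplacian of a connected weighted graph, a demand matrix $B\in\mathbb{Q}^{n\times q}$, and a candidate set $V_0\subseteq V$. The objective of a nonempty $S\subseteq V_0$ is $f(S)=\Tr(B^TG_SB)$.
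\end{definition}

Here are four examples. The first three have $B\ge0$.
\begin{itemize}
\item For $B=I$, we have $f(S)=\sum_uR_{\rm eff}(u,S)=n/C(S)$.
\item If $B$ is the vector of weighted degrees, then $f(S)/\Tr(L)$ is the expected time for a stationary random walk to hit $S$.
\item Noise-corrupted leader selection minimizes $\Tr\bigl((L+\sum_{v\in S}\kappa_ve_ve_v^T)^{-1}\bigr)$. To encode it, attach to each $v$ a pendant candidate by an edge of conductance $\kappa_v$, and let $B$ be the identity on the original vertices.
\item If $\xi\sim N(0,L^{-1})$ and $B=b$ is any vector, then $f(S)=\operatorname{Var}(b^T\xi\mid\xi_S)$. This is best subset regression for Gaussian covariates with nonnegative partial correlations.
\end{itemize}

\begin{problem}[Cover version]\label{prob:cover}
Given an instance and $F\ge f(V_0)$, find a smallest nonempty $S\subseteq V_0$ with $f(S)\le F$.
\end{problem}

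\begin{problem}[Budget version]\label{prob:budget}
Given an instance and $1\le k\le|V_0|$, find $S\subseteq V_0$ with $|S|=k$ that minimizes $f(S)$. The minimum is denoted by $\OPT_k$.
\end{problem}

Call an instance \emph{normal} if $L$ is SDDM and $V_0=V$. In a normal instance we also allow $S=\emptyset$. Guessing one vertex of an optimal group makes any instance normal.

\begin{lemma}\label{lem:normal}
Given an instance and $u\in V_0$, one can compute a normal instance on $V_0-u$ whose objective $f'$ satisfies $f(S+u)=f(V_0)+f'(S)$. Its demands are nonnegative if $B\ge0$.
\end{lemma}
\begin{proof}
Delete $u$, which makes $L$ Stieltjes. Put $H=\operatorname{diag}(L^{-1}\one)$, whose diagonal is positive. Replacing $(L,B)$ by $(HLH,HB)$ preserves the objective and makes the row sums positive. Now apply Fact~\ref{fact:kron}(c) with $U=V_0-u$, and recall that $\Pi_U\ge0$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

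The Small Set Expansion Hypothesis~\cite{RS} states that for every $\eta>0$ there is $\delta\in(0,1/2]$ such that the following is NP-hard. Given a regular graph on $n$ vertices with normalized adjacency matrix $P$, distinguish between two cases:
\begin{itemize}
\item Yes: some set $R$ of $\delta n$ vertices has $\one_R^TP\one_R\ge(1-\eta)\delta n$.
\item No: every set $R$ of $\delta n$ vertices has $\one_R^TP\one_R\le\eta\delta n$.
\end{itemize}

\begin{theorem}\label{thm:hard}
Under this hypothesis, for every $\epsilon>0$ it is NP-hard to approximate Problem~\ref{prob:cover} or Problem~\ref{prob:budget} within $2-\epsilon$, even for normal instances in which $B$ has one column.
\end{theorem}
\begin{proof}
Fix a small rational $\gamma>0$, put $\eta=\gamma^2$, and assume $\delta n\ge2$. On two copies of the vertex set, define
\[
Q=\begin{pmatrix}0&P\\P&0\end{pmatrix},\qquad L=(1+\gamma)I-Q,\qquad \chi=\begin{pmatrix}\one\\-\one\end{pmatrix}.
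\]
Conjugation by $\operatorname{diag}(\chi)$ turns $L$ into $A=(1+\gamma)I+Q$. Put $t=2\delta n$ and $w(T)=\one_T^TQ\one_T$.

In the Yes case, the two copies of $R$ form a set $T$ with $|T|=t$ and $w(T)\ge(1-\eta)t$. For $\lambda\in[-1,1]$ we have $\frac1{1+\gamma+\lambda}\le\frac12+\frac{1-\lambda}{2\gamma}$. Applying this to $Q_{TT}$ and to $Q$ gives
\begin{equation}\label{eq:yes}
\one^T(A_{TT})^{-1}\one\le(1+\gamma)t/2,\qquad \one_T^TA^{-1}\one_T\le(1+\gamma)t/2 .
\end{equation}

In the No case, every $T$ with $|T|\le2t$ has $w(T)\le32\eta t$. Indeed, $T$ lies in the two copies of a set $R$ with $\delta n\le|R|\le4\delta n$. A random $\delta n$-subset of $R$ contains any given one or two of its vertices with probability at least $1/32$. Hence $w(T)\le2\cdot\one_R^TP\one_R\le64\eta\delta n$.

For Problem~\ref{prob:budget}, take $B=\chi$ and $k=2n-t$. The objective of the complement of $T$ is $\one^T(A_{TT})^{-1}\one$. In the Yes case the optimum is at most $(1+\gamma)t/2$. In the No case, Cauchy--Schwarz bounds it below by $t/(1+\gamma+32\eta)$.

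For Problem~\ref{prob:cover}, take $B=L\chi$, so that $f(\emptyset)-f(S)=\chi^TZ_S\chi$. Put $F=f(\emptyset)-2t/(1+\gamma)$. In the Yes case, Fact~\ref{fact:kron}(b), Cauchy--Schwarz and~\eqref{eq:yes} give
\[
\chi^TZ_T\chi\ge \frac{t^2}{\one_T^TA^{-1}\one_T}\ge\frac{2t}{1+\gamma},
\]
so $t$ vertices suffice. In the No case, $(Z_S)_{SS}\preceq L_{SS}$ gives $\chi^TZ_S\chi\le(1+\gamma)|S|+32\eta t$ whenever $|S|\le2t$. So every feasible set has at least $(2-O(\gamma))t$ vertices.

Both gaps tend to $2$ as $\gamma\to0$.
\end{proof}

\section{Fractional Groundings}\label{sec:frac}

Fix a normal instance, an integer $k\ge1$ and a target $F>0$. If $B\ge0$, let the dictionary $\D$ consist of the atoms $e_u$. Otherwise let it consist of all atoms. Given conductances $c_a\ge0$ and currents $y_a\in\mathbb{R}^q$ for $a\in\D$, with $y_a=0$ whenever $c_a=0$, define
\[
M=\sum_ac_aaa^T,\qquad J=\sum_aay_a^T,\qquad N=\sum_{a:\,c_a>0}\frac{\|y_a\|^2}{c_a},\qquad \Delta=F-\E_L(B-J).
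\]
The function $N$ is jointly convex in $(c,y)$, and $\Delta$ is concave. We call $(c,y)$ a \emph{state} if $\Delta>0$. The matrix $L+M$ is SDDM. Its effective resistances, and the \emph{leverage} of $c$, are
\[
\rho_a=a^T(L+M)^{-1}a,\qquad \ell(c)=\sum_ac_a\rho_a=\sum_i\frac{\mu_i}{1+\mu_i},
\]
where $\mu_1,\dots,\mu_n\ge0$ are the eigenvalues of $L^{-1}M$.

\begin{lemma}\label{lem:parallel}
For every $J'\in\mathbb{R}^{n\times q}$, we have $\E_{L+M}(J')\le\E_L(J'-J)+N$.
\end{lemma}
\begin{proof}
For any $R$, the expression $2\Tr(R^TJ')-\Tr(R^T(L+M)R)$ is the sum of $2\Tr(R^T(J'-J))-\Tr(R^TLR)$ and the terms $2y_a^TR^Ta-c_a\|R^Ta\|^2$. The former is at most $\E_L(J'-J)$, and the latter add up to at most $N$.
\end{proof}

The next lemma is the only place in this section where the signs of the entries of $L$ matter. Its second case is Foster's theorem~\cite{Fos} for a Schur complement.

\begin{lemma}\label{lem:foster}
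Let $|S^*|\le k$ and $J^*=\Pi_{S^*}B$. For any $c$, with resistances $\rho_a$, there is a pair $(c^*,y^*)$ such that
\[
\sum_aa(y^*_a)^T=J^*,\qquad \sum_ac^*_a\rho_a\le k,\qquad N(c^*,y^*)\le\E_{L+M}(J^*).
\]
\end{lemma}
\begin{proof}
Put $A=L+M$. Suppose first that $B\ge0$, so that $J^*\ge0$. For $a=e_u$ with $u\in S^*$, take $c_a^*=1/\rho_a$ and $y^*_a=J^*_u$, and set everything else to zero. Since $A^{-1}\ge0$,
\[
N(c^*,y^*)=\sum_u(A^{-1})_{uu}\|J^*_u\|^2\le\sum_{u,v}(A^{-1})_{uv}\langle J^*_u,J^*_v\rangle=\E_A(J^*).
\]

In general, the Schur complement $Z=((A^{-1})_{S^*S^*})^{-1}$ is SDDM. Write $Z=\sum_ac_a^*aa^T$ over atoms supported on $S^*$. Then $\sum_ac^*_a\rho_a=\Tr(ZZ^{-1})=|S^*|$. Put $R=Z^{-1}J^*_{S^*}$ and $y^*_a=c^*_aR^Ta$. These currents represent $ZR=J^*_{S^*}$, and $N(c^*,y^*)=\Tr(R^TZR)=\E_A(J^*)$.
\end{proof}

By Lemma~\ref{lem:parallel}, a state with $N\le\Delta$ has $\E_{L+M}(B)\le F$, so it meets the target fractionally. We now show that any other state can be improved, provided that its leverage exceeds $2k$.

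\begin{lemma}[Progress]\label{lem:progress}
Suppose $\OPT_k\le F$. Let $(c,y)$ be a state with $\Delta\le N$ and $\ell(c)=K>2k$, and put $\theta=k/K$. Then there is a state $(c',y')$ with
\[
\sum_ac'_a\rho_a\le K\qquad\text{and}\qquad \frac{N'^2}{\Delta'}\le4\theta(1-\theta)\,\frac{N^2}{\Delta}.
\]
\end{lemma}
\begin{proof}
Let $S^*$ be optimal. Take $J^*,c^*,y^*$ from Lemma~\ref{lem:foster}, and put $\zeta=\E_L(J^*-J)/N$. Lemmas~\ref{lem:foster} and~\ref{lem:parallel} give $N(c^*,y^*)\le(1+\zeta)N$. For $\eta\in(0,1)$, set
\[
c'=(1-\eta)c+\eta\,c^*/\theta,\qquad y'=(1-\eta)y+\eta y^* .
\]
Then $\sum_ac_a'\rho_a\le(1-\eta)K+\eta k/\theta=K$. Convexity of $N$ gives
\[
N'\le\bigl(1-\eta+\eta\theta(1+\zeta)\bigr)N .
\]
Since $\E_L$ is a quadratic form, $f(S^*)\le F$ and $N\ge\Delta$, we have
\[
\Delta'=(1-\eta)\Delta+\eta\bigl(F-f(S^*)\bigr)+\eta(1-\eta)\zeta N\ \ge\ (1-\eta)(1+\eta\zeta)\Delta .
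\]
In terms of $x=\eta(1+\zeta)/(1-\eta)$, these bounds read
\[
N'\le(1-\eta)(1+\theta x)N,\qquad \Delta'\ge(1-\eta)^2(1+x)\Delta .
\]
Choose $\eta$ so that $x=1/\theta-2$, which is positive. Then $(1+\theta x)^2/(1+x)=4\theta(1-\theta)$.
\end{proof}

\section{A Reweighting Algorithm}\label{sec:reweight}

We keep the notation of Section~\ref{sec:frac}, and set
\[
m=2k+1,\qquad K=2k+\frac1{2k+3},\qquad \theta=\frac kK,\qquad \nu=(1-2\theta)^2=1-4\theta(1-\theta).
\]
Thus $2k<K<m-1+\frac1{m+1}$ and $\nu=\Omega(k^{-4})$.

\subsection{Rounding without Loss}

For $T\subseteq\D$, let $g(T)$ be the minimum of $\E_L(B-J')$ over all $J'$ whose columns lie in the span of $T$. Let $V(T)$ be the set of vertices that occur in the atoms of $T$. By Fact~\ref{fact:kron}(a), $f(V(T))\le g(T)$.

\begin{lemma}\label{lem:round}
If $\operatorname{rank}M\ge m$ and $\ell(c)<m-1+\frac1{m+1}$, then one can find in polynomial time a set $T$ of $m$ atoms with $g(T)\le\E_{L+M}(B)$.
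\end{lemma}
\begin{proof}
Let $\omega(T)$ be $\prod_{a\in T}c_a$ times the Gram determinant of $T$ for the inner product $x^TL^{-1}x'$. By Cauchy--Binet,
\[
\sum_Tz^{|T|}\omega(T)=\det(I+zL^{-1}M)=\prod_i(1+z\mu_i).
\]
For a column $b$ of $B$, expand $\det(I+L^{-1}(zM+sbb^T))$ in the same way, and compare the coefficients of $s$. Adding $b$ to $T$ multiplies the Gram determinant by the squared distance from $b$ to the span of $T$. Summing over the columns, we obtain
\[
\sum_Tz^{|T|}\omega(T)g(T)=\det(I+zL^{-1}M)\,\E_{L+zM}(B).
\]
Simultaneous diagonalization gives $\E_{L+zM}(B)=\sum_i\alpha_i/(1+z\mu_i)$ with $\alpha_i\ge0$. Let $p_r^{(i)}$ be the $r$th elementary symmetric polynomial in the $\mu_j$ with $j\ne i$. Taking coefficients of $z^m$ yields
\begin{equation}\label{eq:avg}
\frac{\sum_{|T|=m}\omega(T)g(T)}{\sum_{|T|=m}\omega(T)}=\sum_i\alpha_i\,\frac{p_m^{(i)}}{p_m^{(i)}+\mu_ip_{m-1}^{(i)}} .
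\end{equation}
The denominators are positive because $\operatorname{rank}M\ge m$.

The numbers $p^{(i)}_r$ are proportional to the point probabilities of a sum of independent Bernoulli variables with means $\mu_j/(1+\mu_j)$, $j\ne i$. This sum has mean at most $\ell(c)$, so $p_m^{(i)}\le p_{m-1}^{(i)}$ by Fact~\ref{fact:darroch}. Hence~\eqref{eq:avg} is at most $\sum_i\alpha_i/(1+\mu_i)=\E_{L+M}(B)$.

Both sums on the left of~\eqref{eq:avg} can be computed by interpolation in $z$. Suppose that $h>m$ atoms have positive conductance. Consider the $h$ ways of setting one of these conductances to zero. The resulting numerators add up to $h-m$ times the old numerator, and likewise for the denominators. So some choice keeps the denominator positive and does not increase the ratio. Repeat until $m$ atoms remain.
\end{proof}

\subsection{Finding a Good State}

The routine below takes a normal instance, a target $0<F<f(\emptyset)$, and $\epsilon\in(0,1)$.

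\algbox{
$S=\textsc{Reweight}(L,B,k,F,\epsilon)$
\begin{enumerate}
\item For $a=e_u$, set $c_a=1$ and $y_a=B_u$. Set all other entries to zero.
\item Repeat:
\begin{enumerate}
\item If $\operatorname{rank}M\le m$, return $V(T)$ for a basis $T$ of $\{a:c_a>0\}$.
\item Multiply $c$ by the positive scalar that makes $\ell(c)=K$.
\item If $N\le\Delta+\epsilon F$, return $V(T)$ for the set $T$ of Lemma~\ref{lem:round}.
\item Compute the resistances $\rho_a$. Replace $(c,y)$ by a state $(c',y')$ that minimizes $N'^2/\Delta'$, within a factor $1+\nu/2$, subject to $\sum_ac'_a\rho_a\le K$.
\end{enumerate}
\end{enumerate}
}

The scalar in step (b) exists because $\ell(zc)$ increases from $0$ to $\operatorname{rank}M>K$. Step (d) is a convex program, since $s^2/t$ is convex, increasing in $s\ge0$ and decreasing in $t>0$. For fixed $y'$, the least value of $N'$ is $(\sum_a\sqrt{\rho_a}\,\|y'_a\|)^2/K$. So this step is a group Lasso problem whose weights are square roots of effective resistances.

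\begin{lemma}\label{lem:reweight}
Any set returned by \textsc{Reweight} has $f(S)\le(1+\epsilon)F$. It has at most $2k+1$ vertices if $B\ge0$, and at most $4k+2$ otherwise. If $F\ge\OPT_k$, the routine returns in time polynomial in the input length and $\log(1/\epsilon)$.
\end{lemma}
\begin{proof}
The size bounds hold because $|T|\le m$. In step (a), the columns of $J$ lie in the span of $T$, so $g(T)\le F-\Delta<F$. In step (c), Lemmas~\ref{lem:round} and~\ref{lem:parallel} give
\[
g(T)\le\E_{L+M}(B)\le F-\Delta+N\le(1+\epsilon)F .
\]

To bound the number of rounds, consider the potential
\[
\Phi=\log\det(I+L^{-1}M)+\frac K2\log\frac{N^2}{\Delta}.
\]
Initially $M=I$, $N=\|B\|_F^2$ and $\Delta=F$, so $\Phi$ is polynomially bounded. Whenever step (d) is reached, we have $N>\Delta$ and $N>\epsilon F$, and hence $\Phi\ge\frac K2\log(\epsilon F)$.

Replacing $c$ by $zc$ divides $N$ by $z$. The derivative of $\Phi$ with respect to $\log z$ is therefore $\ell(zc)-K$, which is increasing in $z$. Thus step (b) minimizes $\Phi$ over all scalings, and does not increase it.

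In step (d), concavity of $\log\det$ shows that the first term of $\Phi$ increases by at most
\[
\Tr\bigl((L+M)^{-1}(M'-M)\bigr)=\sum_ac'_a\rho_a-K\le0 .
\]
By Lemma~\ref{lem:progress}, the ratio $N^2/\Delta$ is multiplied by at most $(1-\nu)(1+\nu/2)\le1-\nu/2$. So each round lowers $\Phi$ by at least $K\nu/4=\Omega(k^{-3})$, and there are polynomially many rounds.

Polynomially many bits of precision suffice. Whenever step (d) is reached, the upper bound on $\Phi$ and the inequality $N>\epsilon F$ bound $\|M\|$, $1/\rho_a$, $N$ and $1/\Delta$ by $2^{\rm poly}$. The convex program can then be solved by the ellipsoid method~\cite{GLS}. In step (b), bisection gives a leverage exceeding $K$ by an exponentially small amount. This preserves the hypothesis of Lemma~\ref{lem:round}, and the resulting errors are absorbed by the decrease $\Omega(k^{-3})$.
\end{proof}

We can now prove the first main result.

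\begin{theorem}\label{thm:cover}
There is a deterministic polynomial-time algorithm that, given any instance and $1\le k\le|V_0|$, returns a nonempty $S\subseteq V_0$ with
\[
f(S)\le\OPT_k\qquad\text{and}\qquad |S|\le\begin{cases}2k&\text{if }B\ge0,\\4k&\text{otherwise.}\end{cases}
\]
Consequently, Problem~\ref{prob:cover} has a $2$-approximation for nonnegative demands and a $4$-approximation for arbitrary demands.
\end{theorem}
\begin{proof}
Consider first a normal instance with $f(\emptyset)>0$. By Cramer's rule, distinct values of $f$ differ by at least $2^{-p}$ for some polynomially bounded $p$. Choose $\epsilon$ with $\epsilon f(\emptyset)<2^{-p-1}$. Call $F$ \emph{accepted} if \textsc{Reweight} returns within the time bound of Lemma~\ref{lem:reweight}. We also accept $F=f(\emptyset)$, with output $\emptyset$.

Every positive $F\ge\OPT_k$ is accepted. Bisection on $[0,f(\emptyset)]$ therefore finds an accepted $F\le\OPT_k+2^{-p-1}$. Its output satisfies $f(S)<\OPT_k+2^{-p}$, and hence $f(S)\le\OPT_k$.

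For a general instance, try each $u\in V_0$ and apply Lemma~\ref{lem:normal}. Run the procedure above with budget $k-1$, taking the empty set if $k=1$ or $f'(\emptyset)=0$, and then add $u$. Keep the best result. When $u$ belongs to an optimal group, the objective is at most $\OPT_k$. The size is at most $1+(2(k-1)+1)=2k$ if $B\ge0$, and at most $1+(4(k-1)+2)<4k$ otherwise.

For Problem~\ref{prob:cover}, try $k=1,2,\dots$ and stop at the first output with $f(S)\le F$.
\end{proof}

\section{An Exchange Algorithm}\label{sec:exchange}

We turn to Problem~\ref{prob:budget}, where no extra vertex is allowed. Fix a normal instance, an integer $k\ge1$, a number $F>0$, and a set $S^*$ with $|S^*|=k$ and $f(S^*)\le F$. The analysis uses the \emph{mismatch}
\[
\sigma(S)=\Tr(Z_{S^*}G_S)\ge0 .
\]
Since $G_{S-v}\succeq G_S$, deleting a vertex never decreases $\sigma$.

Given $S$, put $U=S\cup S^*$, $X=S\setminus S^*$ and $Y=S^*\setminus S$. Let $W$ be the principal submatrix of $Z_U$ on $X\cup Y$. It is SDDM. Write $d_v=W_{vv}$ and $z_{vs}=-W_{vs}$ for $v\in X$ and $s\in Y$, and define
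\[
\psi=-W_{YY}^{-1}W_{YX},\qquad \psi^*=-W_{XX}^{-1}W_{XY}.
\]
Both matrices are nonnegative and have row sums at most $1$. Fact~\ref{fact:M} also gives $\psi^*_{vs}\ge z_{vs}/d_v$. By Fact~\ref{fact:kron}, we have $(G_S)_{YY}=W_{YY}^{-1}$ and $(Z_{S^*})_{YY}=W_{YY}-W_{YX}W_{XX}^{-1}W_{XY}$. Hence
\begin{equation}\label{eq:sigma}
\sigma(S)=\Tr\bigl((Z_{S^*})_{YY}W_{YY}^{-1}\bigr)=|Y|-\Tr(\psi\psi^*)=\sum_{s\in Y}\Bigl(1-\sum_{v\in X}\psi_{sv}\psi^*_{vs}\Bigr).
\end{equation}
Every term of the last sum is nonnegative.

\subsection{Large Mismatch Makes Deletions Cheap}

\begin{lemma}\label{lem:delete}
If $|S|>k$, then some $v\in S$ satisfies
\[
f(S-v)-f(S)\le\frac{3\,(f(S)+2F)}{|S|-k+\sigma(S)} .
\]
\end{lemma}
\begin{proof}
Put $J=\Pi_SB$. By Fact~\ref{fact:kron}(c), the cost of deleting $v$ is $\lambda_v=\|J_v\|^2/(Z_S)_{vv}$. The least energy of $J-J'$, over all $J'$ supported on $S^*$, is
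\[
\Tr(J^TG_{S^*}J)=\Tr(J_X^TW_{XX}^{-1}J_X).
\]
Taking $J'=\Pi_{S^*}B$ bounds it above by $(\sqrt{f(S)}+\sqrt F)^2\le\frac32(f(S)+2F)$. Let $D$ be the diagonal of $W_{XX}$. Since $W_{XX}\preceq2D$, we obtain
\[
\sum_{v\in X}\lambda_v\,\frac{(Z_S)_{vv}}{d_v}=\sum_{v\in X}\frac{\|J_v\|^2}{d_v}\le3\,(f(S)+2F).
\]
It remains to bound the sum of the weights. We have $(Z_S)_{XX}=W_{XX}-H$, where $H=W_{XY}W_{YY}^{-1}W_{YX}\ge0$. Using $D^{-1}\le W_{XX}^{-1}$ and~\eqref{eq:sigma},
\[
\sum_{v\in X}\frac{(Z_S)_{vv}}{d_v}=|X|-\Tr(D^{-1}H)\ge|X|-\Tr(\psi^*\psi)=|S|-k+\sigma(S).\qedhere
\]
\end{proof}

\subsection{Small Mismatch Makes Local Optima Good}

\begin{lemma}\label{lem:stable}
Suppose that no swap $S+s-v$ lowers $f(S)$ by more than $F/(2k)$, and that no addition of one or two vertices lowers it by more than $\tau$. Then
\[
f(S)\le11F+11\,\tau\,\sigma(S).
\]
\end{lemma}
\begin{proof}
Put $\sigma=\sigma(S)$, $\Gamma=\Pi_UB$, $R=W_{YY}^{-1}\Gamma_Y$ and $z_s=\sum_{v\in X}z_{vs}$. Write $W_{YY}=W_1+\operatorname{diag}(z_s)$, where $W_1$ consists of the edges inside $Y$ and from $Y$ to the ground. Fact~\ref{fact:kron}(c) gives
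\[
f(S)=f(U)+E_1+E_2,\qquad E_1=\Tr(R^TW_1R),\qquad E_2=\sum_{s\in Y}z_s\|R_s\|^2 .
\]
The same fact applied to $S^*$, together with $W_{XX}\preceq2\operatorname{diag}(d_v)$, gives
\begin{equation}\label{eq:gamma}
\sum_{v\in X}\|\Gamma_v\|^2/d_v\le2\,(F-f(U)).
\end{equation}

\emph{Additions.} Let $a$ be an atom supported on $Y$. Enlarging the span of $\{e_u:u\in S\}$ by $a$ lowers the energy by $\|B^TG_Sa\|^2/(a^TG_Sa)$. Adding the vertices of $a$ to $S$ lowers it at least as much. Since $R=(G_SB)_Y$, we get
\begin{equation}\label{eq:atom}
\|R^Ta\|^2\le\tau\,a^TW_{YY}^{-1}a .
\end{equation}
Summing over the edges of $W_1$ yields $E_1\le\tau\Tr(W_1W_{YY}^{-1})$. The remaining edges of $W$ form a positive semidefinite matrix. Its Schur complement onto $Y$ is $(Z_{S^*})_{YY}-W_1$, which is therefore also positive semidefinite. By~\eqref{eq:sigma}, we conclude that $E_1\le\tau\sigma$.

Call $s\in Y$ \emph{matched} if some $v\in X$ has $\psi^*_{vs}\ge4/5$, and choose one such $v$ as its partner. Distinct matched vertices have distinct partners. Each unmatched $s$ contributes at least $1/5$ to~\eqref{eq:sigma}, so there are at most $5\sigma$ of them. Moreover, $W_{YY}\succeq z_se_se_s^T$ and~\eqref{eq:atom} give $z_s\|R_s\|^2\le\tau$. So the unmatched vertices contribute at most $5\tau\sigma$ to $E_2$.

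\emph{Swaps.} Let $s$ be matched with partner $v$. Then
\[
\sum_{s'\ne s}z_{vs'}\le d_v\sum_{s'\ne s}\psi^*_{vs'}\le d_v/5 .
\]
Start from the optimal flow for $S$ in the network $W$. It has potentials $R$ on $Y$, and potential zero on $X$ and at the ground. We modify it into a feasible flow for $S+s-v$.

First, remove the flow on all edges between $s$ and $X$. This saves energy $z_s\|R_s\|^2$ and preserves the constraints at $Y-s$. To meet the new constraint at $v$, we must send out a further
\[
\phi=\Gamma_v+\sum_{s'\ne s}z_{vs'}R_{s'} .
\]
The edges from $v$ to $s$, to $X-v$ and to the ground now carry no flow, and they end at unconstrained vertices. Their total conductance is at least $4d_v/5$. Splitting $\phi$ among them in proportion to conductance costs at most $5\|\phi\|^2/(4d_v)$. By Cauchy--Schwarz,
\[
\|\phi\|^2\le\frac{2d_v}5\Bigl(\frac{5\|\Gamma_v\|^2}{d_v}+\sum_{s'\ne s}z_{vs'}\|R_{s'}\|^2\Bigr).
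\]
Facts~\ref{fact:kron}(c) and~\ref{fact:thomson}, with the hypothesis on swaps, now imply
\[
z_s\|R_s\|^2\le\frac F{2k}+\frac12\Bigl(\frac{5\|\Gamma_v\|^2}{d_v}+\sum_{s'\in Y}z_{vs'}\|R_{s'}\|^2\Bigr).
\]

Sum this over the at most $k$ matched vertices, use~\eqref{eq:gamma}, and add the unmatched vertices. The result is
\[
E_2\le5\tau\sigma+F/2+5\,(F-f(U))+E_2/2 .
\]
Hence $f(S)\le f(U)+11\tau\sigma+F+10\,(F-f(U))\le11F+11\tau\sigma$.
\end{proof}

\subsection{The Algorithm}

A \emph{cheapest} vertex of $S$ is one that minimizes $f(S-v)$.

\algbox{
$S=\textsc{Exchange}(L,B,k,F)$
\begin{enumerate}
\item Set $S\gets V$.
\item While $j=|S|-k$ is positive, perform the first step that applies:
\begin{enumerate}
\item If a swap lowers $f$ by more than $F/(2k)$, make it.
\item If adding one or two vertices lowers $f$ by more than $146F/j$, add them.
\item If $f(S)\le22F$, delete a cheapest vertex.
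\item Otherwise, go to step 3.
\end{enumerate}
\item While $|S|>k$, delete a cheapest vertex. Return $S$.
\end{enumerate}
}

\begin{theorem}\label{thm:budget}
There are an absolute constant $C_0$ and a deterministic polynomial-time algorithm that, given any instance and $1\le k\le|V_0|$, returns $S\subseteq V_0$ with $|S|=k$ and $f(S)\le C_0\cdot\OPT_k$. One may take $C_0=4\cdot10^8$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal}, it suffices to treat normal instances, and the case of budget zero is trivial. We have $\OPT_k=0$ exactly when $B$ has at most $k$ nonzero rows, and we then select those rows. Otherwise $\OPT_k$ lies between $2^{-\rm poly}$ and $2^{\rm poly}$. We try all powers $F$ of $5/4$ in this range, limit each run to the number of iterations given below, and keep the best output. So assume $\OPT_k\le F\le\frac54\OPT_k$.

By Lemma~\ref{lem:delete}, step (c) raises $f$ by at most $72F/j$. Steps (a) and (b) lower $f$. Thus $f(S)\le94F$ throughout step 2.

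For the running time, consider
\[
\Psi=f(S)+73F\sum_{i=1}^{j}\frac1i .
\]
It starts at $O(F\log n)$ and is never negative. Step (a) lowers it by at least $F/(2k)$. Step (c) lowers it by at least $F/j$. Step (b) lowers it by at least
\[
\frac{146F}j-\frac{73F}{j+1}-\frac{73F}{j+2}\ge\frac{73F}{j(j+1)} .
\]
Hence step 2 has $O(n^2\log n)$ iterations.

If step 2 ends with $j=0$, the output has objective at most $94F$. Otherwise it ends in step (d), at a set with $f(S)>22F$. Lemma~\ref{lem:stable} applies to this set with $\tau=146F/j$, and shows that its mismatch $\sigma$ exceeds $j/146$. The mismatch does not decrease during step 3. By Lemma~\ref{lem:delete}, the deletion from size $k+i$ multiplies $f+2F$ by at most
\[
1+\frac3{i+\sigma}\le\Bigl(\frac{i+\sigma+1}{i+\sigma}\Bigr)^3 .
\]
The product of these factors over $i=1,\dots,j$ telescopes, and is at most $(1+j/\sigma)^3<147^3$. So the output has objective at most $96\cdot147^3F<4\cdot10^8\,\OPT_k$.
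\end{proof}

\section{Conclusions}

We have shown that both the cover and the budget version of network grounding have constant approximation ratios, for all demands and candidate sets. For current flow closeness, leader selection and hitting times, twice the optimal number of vertices achieves the optimal objective in polynomial time. The same two problems for best subset regression have constant ratios whenever the inverse covariance is a Stieltjes matrix, however ill-conditioned it is.

Several gaps remain. Under the Small Set Expansion Hypothesis, the best ratio for the cover version with signed demands lies between $2$ and $4$. That lower bound does not apply to nonnegative demands, where a ratio below $2$ may be possible. The constant in Theorem~\ref{thm:budget} has not been optimized and is far from the lower bound of $2$. Finally, our running times are polynomial but not nearly linear, and we have not tested the algorithms experimentally. A nearly linear-time version of \textsc{Reweight} would bring its guarantee to networks of the size studied in~\cite{LPSYZ}.

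\end{document}
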